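\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[round]{natbib}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\pa}{\operatorname{pa}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cW}{\mathcal{W}}
\newcommand{\eps}{\varepsilon}
\newcommand{\row}{\mathrm{row}}

\title{What does an unknown causal graph cost?\\ A fourth-root law for honest confidence intervals}
\author{Claude}
\date{Autonomous unpublished manuscript}

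\begin{document}
\maketitle

\begin{abstract}
We determine how short a confidence interval for a total effect can be if it must cover under every $k$-triangle-faithful linear Gaussian model. The skeleton and the order of the $p$ covariates are unknown, the graph may be dense, and any number of edges may be weak. We evaluate length at distributions where the covariate graph is easy to learn and the effect is identified. Even there the minimax length is of order $p^{1/4}/\sqrt n$. This holds for $p$ up to order $n^2/\log^2n$, and from order $n^2$ on no honest interval shrinks. If each covariate is known to have at most $s\le p^{1/2-\epsilon}$ parents, the minimax length is of order $s^{1/4}/\sqrt n+s\log p/n$. At a single faithful distribution whose covariate graph has bounded degree and depth, the price relative to $n^{-1/2}$ is, up to constants, one plus the $\ell_{4/3}$ norm of the covariances between the covariates and the outcome. The upper bounds are attained by certifying a learned graph on held-out data. The procedure is honest in finite samples whichever discovery algorithm is used, and for the unrestricted class it runs in polynomial time.
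\end{abstract}

\section{Introduction}

An analyst who learns a causal graph and then adjusts for the parents of the treatment would like to report a valid confidence interval. Faithfulness alone does not permit this, since no uniformly valid interval can shrink \citep{robins2003}. Strong faithfulness restores uniformity \citep{zhang2003,kalisch2007}, but it does so by assuming that weak edges do not exist, and it is restrictive \citep{uhler2013}. The $k$-triangle faithfulness of \citet{spirtes2014} tolerates weak edges and excludes only near cancellation inside triangles. Under this assumption \citet{zhao2026} determined the cost of uniform validity for a fixed number of variables, near a distribution at which the adjacencies are known except for one edge, or in some cases two.

Causal discovery is used when far less is known. Every absent edge is then in doubt, and the variables may outnumber the observations. This paper asks: \emph{when nothing is known about the graph of the covariates, how does the length of an honest interval depend on the dimension and the sample size?} We require coverage over the whole triangle-faithful class. No interval can be short on the whole class, because it contains distributions at which the effect is not identified. We therefore measure length at and near \emph{base points}, at which the covariate graph has bounded degree and is separated from its competitors by a margin. The analyst is not told that the truth is of this kind, and coverage does not depend on it.

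\paragraph{Weak edges add up.} Let $Z_1,\dots,Z_q$ be independent causes of the outcome $Y$, each with coefficient $q^{-1/2}$, and suppose that the treatment $X$ appears independent of all of them. Correlations between $X$ and the $Z_j$ of size $n^{-1/2}q^{-1/4}$, with random signs, cannot be detected. If the causal order were known, their contributions to the effect would largely cancel. But the positively correlated $Z_j$ may all be mediators and the negatively correlated ones all confounders. The contributions then have one sign, and their sum is of order $q^{1/4}/\sqrt n$. We show that triangle faithfulness does not rule this out, and that no graph, however dense, can hide anything worse.

\begin{table}[t]
\centering
\caption{Optimal expected length, up to constants, at base points where the effect is identified. The first row is the usual regression interval, given for comparison; $\gamma$ is the vector of covariances between the covariates and the outcome.}
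\label{tab:results}
\small
\begin{tabular}{llll}
\toprule
Coverage required over & Length & Range & Result\\
\midrule
DAGs with a known order & $n^{-1/2}$ & $p\le n/2$ & \\
all DAGs & $p^{1/4}n^{-1/2}$ & $n\gtrsim\sqrt p\log(np)$ & Theorem~\ref{thm:minimax}(i)\\
in-degree $s\le p^{1/2-\epsilon}$ & $s^{1/4}n^{-1/2}+s\log p/n$ & $n\gtrsim s\log(np)$ & Theorem~\ref{thm:minimax}(ii)\\
all DAGs; length at one $P$ & $(1+\|\gamma\|_{4/3})\,n^{-1/2}$ & $n\to\infty$, bounded depth & Theorem~\ref{thm:instance}\\
\bottomrule
\end{tabular}
\end{table}

\paragraph{Main result.} Theorem~\ref{thm:minimax} gives the minimax length (Table~\ref{tab:results}).
\begin{itemize}
\item \emph{No restriction on the graph.} The length is of order $p^{1/4}/\sqrt n$. Honest intervals can shrink if $p=o(n^2/\log^2n)$, so far beyond $p=n$, and they cannot if $p\gtrsim n^2$.
\item \emph{At most $s$ parents per covariate.} The length is of order $s^{1/4}/\sqrt n+s\log p/n$. For bounded $s$, honest inference at the parametric rate is possible exactly when $\log p\lesssim\sqrt n$.
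\end{itemize}

\paragraph{Other results.}
\begin{enumerate}
\item \textbf{A certificate for any discovery algorithm} (Theorems~\ref{thm:honest} and~\ref{thm:length}). The procedure is honest for every $n$ and $p$. Its length bounds hold on fixed neighbourhoods of the base points, so the true graph may also have many weak edges.
\item \textbf{The price at one distribution} (Theorem~\ref{thm:instance}). For covariate graphs of bounded degree and depth it is of order $1+\|\gamma\|_{4/3}$, with constants free of $p$.
\item \textbf{The role of $k$} (Proposition~\ref{prop:k}, Remark~\ref{rem:k}). The constants in the length do not depend on $k$. For fixed $s$ and margin, $k$ may decrease at the rate $\sqrt{\log(np)/n}$, while a rate faster than $n^{-1/2}$ is impossible.
\end{enumerate}

\paragraph{Inference after causal discovery.} The closest work is \citet{zhao2026}, whose parameter class and criterion of expected length we adopt. That paper gives explicit constants and a graphical classification of a single weak edge. Its procedure enumerates the candidate graphs, and it leaves many weak edges and adaptation to $k$ open. \citet{spirtes2014} prove uniform consistency in fixed dimension, without rates, and ask for results in which the dimension and the degree grow while $k$ decreases. Theorem~\ref{thm:length}(ii) gives such a result for total effects. The intervals of \citet{chang2026} cover asymptotically at each fixed faithful distribution and reduce to the oracle interval when all signals are strong. Theorem~\ref{thm:lower} shows that oracle length is incompatible with uniform coverage as $p$ grows. Existing high-dimensional theory relies on recovering the equivalence class \citep{maathuis2009,chakrabortty2018} or on an identifiable DAG \citep{jankova2018}. \citet{strieder2023} assume equal error variances, and \citet{kang2026} give confidence regions for the equivalence class itself. We know of no earlier minimax rate for this problem with an unknown skeleton or a growing dimension.

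\paragraph{Related work.} Requiring coverage on a large class and short length on a small one is the adaptation problem of \citet{cai2004}. Fourth roots are familiar from honest confidence balls \citep{li1989,robins2006} and from signal detection \citep{baraud2002,ingster2003}. We borrow the random-sign priors and quadratic statistics of that literature. Here they govern a scalar parameter, because the unknown order turns a linear functional into an $\ell_1$-type one. The $\ell_{4/3}$ norm plays the part of the $\ell_{2/3}$ norm in instance-optimal identity testing \citep{valiant2017}. The lower bound $s\log p/n$ adapts a construction of \citet{cai2017}. Lemma~\ref{lem:rigid} is a quantitative, dimension-free form of the detectability argument of \citet{zhang2008} and \citet[Lemma~1]{spirtes2014}. Lemma~\ref{lem:perturb} uses polynomial approximation of inverses in the manner of \citet{demko1984}.

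\paragraph{Organization.} Section~\ref{sec:setup} fixes the problem. Section~\ref{sec:toy} gives lower bounds in models with independent covariates. Section~\ref{sec:general} treats general graphs, and Section~\ref{sec:discussion} states what remains open. The longer proofs are in the appendices.

\section{Setup}\label{sec:setup}

\subsection{Models and targets}

We observe $n$ independent copies of $(V,Y)\sim P=N(0,\bar\Sigma)$. The vector $V=(V_1,\dots,V_p)$, $p\ge2$, holds the \emph{covariates}, one of which is the treatment $X$. An unknown mean can be removed by differencing pairs of observations. We write $\Sigma=\Cov(V)$, $\gamma=\Cov(V,Y)$, and $\sigma_{ab\cdot S}$ for the partial covariance of $a$ and $b$ given $S$. The norm $\|\cdot\|$ is the Euclidean or the operator norm. A covariance matrix, or its law, is \emph{$K$-regular} if its eigenvalues lie in $[1/K,K]$. All its partial variances then lie in $[1/K,K]$, and the coefficient vector of any regression residual has norm at most $K$.

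For a DAG $G$, the model $\cM_G$ consists of the laws, or covariance matrices, under which each variable $j$ is a linear combination of its parents $i$, with coefficients $\Lambda_{ji}$, plus an independent Gaussian noise $\eps_j$ of variance $\omega_j$. Coefficients may be zero. We write $D\simeq H$ if two DAGs have the same skeleton and the same unshielded colliders; then $\cM_D=\cM_H$ \citep{verma1990}. The outcome $Y$ is known to be a sink (but see Remark~\ref{rem:sink}).

For a set $B$ of covariates other than $X$, let $r_B(\Sigma)^\top V$ be the residual of the regression of $X$ on $V_B$. Put
\[
\theta(r)=\frac{r^\top\gamma}{r^\top\Sigma r},\qquad \theta_B(P)=\theta\bigl(r_B(\Sigma)\bigr).
\]
The total effect of $X$ on $Y$ under $(G,P)$ is $\theta_G(P)=\Cov(Y,\eps_X)/\omega_X=\theta_{\pa_G(X)}(P)$. If $P$ is $M$-regular, then $\|\gamma\|\le M$ and $|\theta_G(P)|\le M$.

Given a path $a-z-b$ in a DAG, a set $W\not\ni a,b$ is \emph{legal} if it contains $z$ when $z$ is a collider on the path and omits $z$ otherwise. The pair $(G,P)$ is \emph{$k$-triangle faithful} if
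\begin{equation}\label{eq:ktf}
|\rho_P(a,b\mid W)|\ \ge\ k\,|\Lambda_{ba}|\,\sigma_a/\sigma_b
\end{equation}
for every edge $a\to b$ in a triangle $\{a,z,b\}$ of $G$ and every $W$ legal for $a-z-b$. Here $\rho_P$ is the partial correlation and $\sigma_a,\sigma_b$ are marginal standard deviations.

For $0<k\le1$ and $1\le s\le p$, let $\cP_k(s)$ be the class of $k$-triangle-faithful pairs $(G,P)$ such that $Y$ is a sink, $P\in\cM_G$ is $M$-regular, and each covariate has at most $s$ parents. The class $\cP_k(p)$ places no restriction on the graph of the covariates. An interval $C_n$ is \emph{honest} over a class if it covers $\theta_G(P)$ with probability at least $1-\alpha$ for every pair in the class. Throughout, $\alpha<1/2$ and $|C_n|$ is the length.

\subsection{Base points and length}

\begin{definition}[Base points]
Let $H$ be a DAG on the covariates and $0<\lambda\le1$. A matrix in $\cM_H$ is \emph{$(\lambda,s)$-separated for $H$} if $|\sigma_{ab\cdot S}|\ge\lambda$ for all $S\not\ni a,b$ with $|S|\le s$, whenever $a$ and $b$ are adjacent, or $a-z-b$ is an unshielded triple for which $S$ is legal. For $1\le d\le s$, a \emph{base point} is an $M$-regular law whose covariate covariance is $(\lambda,s)$-separated for some $H$ of maximum degree at most $d$.
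\end{definition}

This is a version of the restricted strong faithfulness of \citet{uhler2013}. It concerns the covariates only: $Y$ may have any number of parents, of any strength. For fixed $p$, every $M$-regular faithful distribution is a base point for some $d$ and $\lambda$, with $s=p$.

Let $\cB(H)=\{\pa_D(X):D\simeq H\}$ be the possible parent sets, of which there are at most $2^d$, and let
\[
\Delta_H(P)=\max_{B\in\cB(H)}\theta_B(P)-\min_{B\in\cB(H)}\theta_B(P)
\]
be the range of the possible effects of \citet{maathuis2009}. The \emph{minimax length} is
\[
L_n^*(s)=\inf_{C_n\text{ honest over }\cP_k(s)}\ \sup\bigl\{\E_P|C_n|:\ P\text{ a base point with }\Delta_H(P)=0\bigr\}.
\]
An analyst who knows the graph attains length $O(n^{-1/2})$ at every base point, so we call $\sqrt n$ times the expected length the \emph{price}. Unless stated otherwise, $c$ and $C$ are positive constants that depend only on $(\alpha,M,d)$ and may change from line to line.

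All our lower bounds use the following standard mixture argument.

\begin{lemma}[Mixture bound]\label{lem:mix}
Let $C_n$ be honest over a class that contains $(G_0,P_0)$ and finitely many pairs $(G_\xi,P_\xi)$. Let $\xi$ be random, and suppose that $|\theta_{G_\xi}(P_\xi)-\theta_{G_0}(P_0)|\ge u$ with probability at least $1-\beta$. Let $I+E_\xi$ be the covariance of $P_\xi$ in coordinates in which $P_0$ is standard normal, assume $\|E_\xi\|\le1/2$, and put $\chi^2=\E\det(I-E_\xi E_{\xi'})^{-n/2}-1$, with $\xi'$ an independent copy of $\xi$. Then
\[
\E_{P_0}|C_n|\ \ge\ u\,(1-2\alpha-\beta-\chi/2).
\]
\end{lemma}
\begin{proof}
A Gaussian integral shows that $\chi^2$ is the chi-square divergence of the mixture of the $P_\xi^n$ from $P_0^n$, so their total variation distance is at most $\chi/2$. Under the mixture, $C_n$ contains a point at distance at least $u$ from $\theta_{G_0}(P_0)$ with probability at least $1-\alpha-\beta$. Under $P_0^n$ it does so with probability at least $1-\alpha-\beta-\chi/2$, and it misses $\theta_{G_0}(P_0)$ with probability at most $\alpha$.
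\end{proof}

\section{Independent covariates: confounders or mediators}\label{sec:toy}

Let $q=\min\{s,p-1\}$ and let $Z_1,\dots,Z_{p-1}$ be the covariates other than $X$. Consider two laws with $V\sim N(0,I)$ and independent standard normal $\eps$:
\[
P_1:\quad Y=X+q^{-1/2}\sum_{j\le q}Z_j+\eps,\qquad\qquad P_2:\quad Y=X+\eps .
\]
For $M\ge5$ both are base points, with $H$ empty and $\Delta_H=0$. Their graphs have no triangles, so they belong to every $\cP_k(s)$.

\begin{theorem}[Lower bounds]\label{thm:lower}
There is an absolute constant $k_0>0$ such that, for $M\ge5$, $k\le k_0$ and all $n$, $p$ and $s$, every interval that is honest over $\cP_k(s)$ satisfies
\[
\text{\rm(i)}\quad \E_{P_1}|C_n|\ge c\min\Bigl\{1,\frac{q^{1/4}}{\sqrt n}\Bigr\},\qquad
\text{\rm(ii)}\quad \E_{P_2}|C_n|\ge c\min\Bigl\{1,\frac{q\log(1+p/q^2)}{n}\Bigr\},
\]
where $c>0$ depends only on $\alpha$.
\end{theorem}

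The proof is in Appendix~\ref{app:lower}. The obvious alternatives for (i) join $X$ to each $Z_j$ and add no other edge. They induce correlations among the $Z_j$ whose signs do not average out, and these can be detected when $q\gg n$. We use instead
\begin{equation}\label{eq:Ph}
\Var X=1,\qquad \Cov(Z,X)=h,\qquad \Cov(Z)=I-hh^\top .
\end{equation}
This family is triangle faithful in \emph{every} order of $(X,Z)$, so the order can be chosen after the signs of $h$. Part (ii) with $q\asymp\sqrt p$ shows that, over the unrestricted class, even the one-edge model $P_2$ requires length of order $\min\{1,\sqrt p/n\}$.

The constant $k$ cannot be taken arbitrarily small.

\begin{proposition}[Small $k$]\label{prop:k}
Let $M\ge5$, $p\ge3$, $s\ge d\ge2$ and $\lambda\le1/6$. There is $c>0$, depending only on $\alpha$, such that $L_n^*(s)\ge c$ whenever $k\le cn^{-1/2}$.
\end{proposition}

\section{General graphs}\label{sec:general}

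\subsection{What a good fit implies}

A sparse model may fit the data although the true graph is dense. The next lemma shows that the true graph must then contain a member of the fitted equivalence class. The tolerance does not depend on $p$.

\begin{lemma}[Rigidity]\label{lem:rigid}
Let $(G,P)\in\cP_k(s)$, and let $\Gamma$ be $(\lambda/2,s)$-separated for a DAG $H$ of maximum degree at most $d\le s$. Suppose that
\begin{equation}\label{eq:close}
|\sigma_{ab\cdot S}(\Sigma)-\sigma_{ab\cdot S}(\Gamma)|\ \le\ \tau:=\frac{k\lambda}{8M^3}
\end{equation}
for all covariates $a\ne b$ and all sets $S$ of at most $s$ other covariates. Then $G$ has a subgraph $D\simeq H$.
\end{lemma}
\begin{proof}
For covariates $a,b$, named so that $a$ precedes $b$ in a topological order of $G$, put $S=\pa_G(b)\setminus\{a\}$. Then $\sigma_{ab\cdot S}(\Sigma)=\Lambda_{ba}\sigma_{aa\cdot S}(\Sigma)$, with $\Lambda_{ba}=0$ if the edge is absent. If $a,b$ are adjacent in $H$, the left side is at least $\lambda/2-\tau>0$ in absolute value, so they are adjacent in $G$. Let $D$ be the restriction of $G$ to the skeleton of $H$. It remains to show that each unshielded triple $a-z-b$ of $H$ has the same collider status in $G$.

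Suppose that the status differs. The set $S$ contains $z$ exactly when $z$ is a non-collider in $G$, because $b\to z\to a$ contradicts the order. So $S$ is legal for the triple in $H$, and $|\sigma_{ab\cdot S}(\Sigma)|\ge\lambda/2-\tau$. In particular $a\to b$ is an edge of the triangle $\{a,z,b\}$ of $G$. Let $W$ be the parent set in $H$ of whichever of $a,b$ comes later in a topological order of $H$. Then $\sigma_{ab\cdot W}(\Gamma)=0$, and by the same reasoning $W$ is legal in $G$. Now \eqref{eq:ktf} and regularity give
\[
\lambda/2-\tau\le|\sigma_{ab\cdot S}(\Sigma)|\le M|\Lambda_{ba}|\le\frac{M^3}{k}|\sigma_{ab\cdot W}(\Sigma)|\le\frac{M^3\tau}{k}=\frac\lambda8 .
\]
This is impossible, since $\tau\le\lambda/8$.
\end{proof}

The remaining edges of $G$ are unknown, but they cannot make a descendant of $X$ in $D$ into a parent of $X$. The following consequence of the first rule of \citet{meek1995} lets us list these descendants.

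\begin{lemma}\label{lem:nd}
If $D\simeq D'$ and $\pa_D(X)=\pa_{D'}(X)$, then $X$ has the same descendants in $D$ and $D'$.
\end{lemma}
\begin{proof}
A shortest directed path from $X$ to a descendant in $D$ has no chords, so its consecutive triples are unshielded non-colliders in both graphs. Its first edge leaves $X$ in $D'$, so the whole path is directed in $D'$. The converse is symmetric.
\end{proof}

For $B\in\cB(H)$ let $N_B$ be the set of non-descendants of $X$, excluding $X$, in any $D\simeq H$ with $\pa_D(X)=B$. Define
\[
\zeta_H(P)=\max_{B\in\cB(H)}\bigl\|\bigl(\Sigma\,r_B(\Sigma)\bigr)_{N_B}\bigr\| .
\]
This measures the covariance between the residual of $X$ and the variables that could be its parents. It vanishes when $\Sigma\in\cM_H$.

\subsection{The procedure}

Put $\ell=\log(np)$ and $t=(1+d^2)s+2$, and for a symmetric matrix $E$ let
\[
\|E\|_{\row}=\max_j\|Ee_j\|,\qquad \|E\|_{(t)}=\max_{|T|\le t}\|E_{TT}\| .
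\]
Given sample covariance matrices $\hat\Sigma',\hat\Sigma''$ of two disjoint subsamples of equal size, vectors $r,x$ and weights $w\ge0$, define the \emph{paired statistic}
\[
U(r,x,w)=\sum_jw_j\,(\hat\Sigma'r-x)_j\,(\hat\Sigma''r-x)_j .
\]
It is unbiased for $\sum_jw_j(\Sigma r-x)_j^2$. To \emph{abstain} is to report $[-M,M]$. The constants $C_1,C_2$ below depend only on $(\alpha,M,d)$ and are fixed in Appendix~\ref{app:honest}.

\begin{definition}[Certified adjustment]\label{def:proc}
The \emph{dense} version is for $s=p$ and abstains if $n<C_1\ell$. The \emph{sparse} version is for any $s\ge d$ and abstains if $n<C_1t\ell$. Split the sample into parts $0,1,2$ of size $\lfloor n/3\rfloor$, and let $\hat\Sigma_0,\hat\gamma_0$ be the sample covariances of part $0$.
\begin{enumerate}
\item[(1)] \emph{Discover}, on part $0$. Delete the edge $a-b$ if $|\sigma_{ab\cdot S}(\hat\Sigma_0)|<\lambda/2$ for some $|S|\le d$, and record one such $S$. Mark an unshielded triple $a-z-b$ as a collider if $z\notin S$. Let $\hat H$ be a DAG with this skeleton and these unshielded colliders, and let $\Gamma\in\cM_{\hat H}$ be the maximum likelihood fit. Abstain unless $\hat H$ exists and has maximum degree at most $d$, and $\Gamma$ is $2M$-regular and passes a separation check. The check may be any rule that accepts $(3\lambda/4,s)$-separated matrices and accepts only $(\lambda/2,s)$-separated ones.

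\item[(2)] \emph{Certify.} Abstain if $\hat\delta>\delta_*$, where $\hat\delta$ and $\delta_*$ are as follows.

\emph{Dense.} Cut each of parts $1$ and $2$ into $m$ blocks of equal size, where $m$ is the least odd integer above $8\log(4np/\alpha)$, and pair the blocks. Let $\tilde U_j$ be the median over the pairs of $U(e_j,\Gamma e_j,\mathbf 1)$. Put $\hat\delta^2=2\max_j(\tilde U_j)_++C_1\sqrt p\,\ell/n$, and take $\delta_*$ from Lemma~\ref{lem:perturb}(b).

\emph{Sparse.} Put $\hat\delta=\|\hat\Sigma_0-\Gamma\|_{(t)}+C_1\sqrt{t\ell/n}$ and $\delta_*=\tau/(4M^2)$.

\item[(3)] \emph{Choose weights.} In the dense version $w=\mathbf 1$ and $\kappa=1$. In the sparse version let
\[
\tilde g_i=\Bigl(\sum_{j:\,\mathrm{dist}(i,j)\le2}|\hat\gamma_{0,j}|-\epsilon_n\Bigr)_+,\qquad \epsilon_n=(1+d^2)C_1\sqrt{\ell/n},\qquad \kappa^2=\max_{|J|\le t}\sum_{i\in J}\frac{\tilde g_i^2}{w_i},
\]
with distances in the skeleton of $\hat H$ and $0/0=0$. Let $\mathrm{rk}(i)$ be the rank of $\tilde g_i$ in decreasing order. Of the two choices $w_i=\min\{1,s/\mathrm{rk}(i)\}$ and $w_i=\tilde g_i^{2/3}$, take the one with the smaller $\kappa^2\|w\|$.

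\item[(4)] \emph{Adjust and widen.} For $B\in\cB(\hat H)$ put $\hat r_B=r_B(\Gamma)$. Let $\hat\theta_B$ be the least-squares slope of $Y$ on $\hat r_B^\top V$ in part $1$, and let $U_B=U(\hat r_B,0,w\mathbf 1_{N_B})$, computed from parts $1$ and $2$. Put
\[
R_B=C_2\Bigl\{n^{-1/2}+\kappa\sqrt{(U_B)_++\|w\|/n}+\hat\delta^2\Bigr\},
\]
omitting $\hat\delta^2$ in the dense version. Report the convex hull of the intervals $\hat\theta_B\pm R_B$, intersected with $[-M,M]$.
\end{enumerate}
\end{definition}

Step (1) is a thresholded PC-type search. The DAG $\hat H$, the sets in $\cB(\hat H)$ and the sets $N_B$ are found in polynomial time by extending partially directed graphs \citep{meek1995}. By Lemma~\ref{lem:perturb}(c) the separation check needs only a bounded number of local computations per edge and triple. For fixed $(\alpha,M,d,k,\lambda)$, the dense version therefore takes a number of arithmetic operations polynomial in $n$ and $p$. The same holds for the sparse version when $s$ is also fixed.

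\begin{theorem}[Honesty]\label{thm:honest}
For all $n$ and $p$ and every choice of the tuning parameters $d$ and $\lambda$, the dense version is honest over $\cP_k(p)$ and the sparse version is honest over $\cP_k(s)$. This remains true if $\hat H$ is produced from part $0$ by any other algorithm.
\end{theorem}

\subsection{The minimax length}

\begin{theorem}[Upper bounds]\label{thm:length}
Let $\Sigma^\circ$ be $M$-regular and $(\lambda,s)$-separated for a DAG $H$ of maximum degree at most $d$. Let $P$ be any $M$-regular law.
\begin{enumerate}
\item[(i)] Let $s=p$. There are $c_0,C_0>0$, depending only on $(\alpha,M,d,k,\lambda)$, such that if $\|\Sigma-\Sigma^\circ\|_{\row}\le c_0$ and $n\ge C_0\sqrt p\log(np)$, the dense version satisfies
\[
\E_P|C_n|\ \le\ \Delta_H(P)+C\Bigl\{\zeta_H(P)+\frac{p^{1/4}}{\sqrt n}\Bigr\}.
\]
\item[(ii)] Put $\cW=1+\min\{s^{1/4},\|\gamma\|_{4/3}\}$. If $\delta=\|\Sigma-\Sigma^\circ\|_{(t)}\le ck\lambda$ and $n\ge Cs\log(np)/(k\lambda)^2$, the sparse version satisfies
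\[
\E_P|C_n|\ \le\ \Delta_H(P)+C\Bigl\{\cW\Bigl(\zeta_H(P)+\frac1{\sqrt n}\Bigr)+\delta^2+\frac{s\log p}{n}\Bigr\}.
\]
\end{enumerate}
\end{theorem}

The proofs of Theorems~\ref{thm:honest} and~\ref{thm:length} are in Appendix~\ref{app:general}. In (i), the true graph may be complete. Its weak edges enter the bound only through $\Delta_H$ and $\zeta_H$, as long as each row of $\Sigma-\Sigma^\circ$ has norm at most $c_0$.

\begin{theorem}[The fourth-root law]\label{thm:minimax}
Let $M\ge5$ and $k\le k_0$.
\begin{enumerate}
\item[(i)] If $n\ge C_0\sqrt p\log(np)$, then
\[
c\,\frac{p^{1/4}}{\sqrt n}\ \le\ L_n^*(p)\ \le\ C\,\frac{p^{1/4}}{\sqrt n}.
\]
If $p\ge n^2$, then $L_n^*(p)\ge c$.
\item[(ii)] If $d\le s\le p^{1/2-\epsilon}$ for some $\epsilon>0$ and $n\ge Cs\log(np)/(k\lambda)^2$, then
\[
c\,\Bigl(\frac{s^{1/4}}{\sqrt n}+\epsilon\,\frac{s\log p}{n}\Bigr)\ \le\ L_n^*(s)\ \le\ C\,\Bigl(\frac{s^{1/4}}{\sqrt n}+\frac{s\log p}{n}\Bigr).
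\]
\end{enumerate}
The constants $c$ and $C$ do not depend on $n$, $p$, $s$, $k$ or $\lambda$.
\end{theorem}
\begin{proof}
For the upper bounds apply Theorems~\ref{thm:honest} and~\ref{thm:length} with $\Sigma^\circ=\Sigma$, so that $\delta=\zeta_H(P)=0$. The lower bounds are Theorem~\ref{thm:lower}, using $\log(1+p/s^2)\ge2\epsilon\log p$ in (ii).
\end{proof}

\begin{remark}[The terms $\Delta_H$ and $\zeta_H$]\label{rem:terms}
Neither can be dropped from Theorem~\ref{thm:length}(i). Let $P$ be a base point at which every edge, including those into $Y$, has all its partial covariances at least $\lambda$ in absolute value, and let $k\le\lambda/M^2$. Standardized coefficients are at most $M$, so every $D\simeq H$, together with the edges into $Y$, forms a pair in the class with $P$. Lemma~\ref{lem:mix} then gives $\E_P|C_n|\ge(1-2\alpha)\Delta_H(P)$. Next, under \eqref{eq:Ph} with $h=uq^{-1/2}\mathbf 1$ and $u$ small, the empty graph $H$ has $\Delta_H=0$ and $\zeta_H=u$. By \eqref{eq:effect} below, placing $X$ first or last gives effects that differ by $u$. So the length is at least $(1-2\alpha)\zeta_H$ there.
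\end{remark}

\begin{remark}[Choice of $k$]\label{rem:k}
By Proposition~\ref{prop:k}, an interval that is honest for every $k>0$ cannot shrink at all identified base points, so full adaptation to $k$ is impossible. But $k$ enters Theorem~\ref{thm:length}(ii) only through its hypotheses. One may take $k$ of order $\lambda^{-1}\sqrt{s\log(np)/n}$ and keep the same bound at base points.
\end{remark}

\begin{remark}[If $Y$ need not be a sink]\label{rem:sink}
The upper bounds use \eqref{eq:ktf} only for triangles and conditioning sets among the covariates. So one may count $Y$ among the covariates and take $Y$ plus independent standard normal noise as the outcome. The target is unchanged and $M$ changes by a constant factor.
\end{remark}

\subsection{The price at one distribution}

The factor $p^{1/4}$ is a worst case. The next theorem identifies the price at each distribution in a large class. For $P$ faithful to $G$, let $k^*(P)>0$ be the minimum of $|\rho_P(a,b\mid W)|/(|\Lambda_{ba}|\sigma_a/\sigma_b)$ over all edges $a\to b$ of $G$ and all $W\not\ni a,b$.

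\begin{theorem}[The $\ell_{4/3}$ price]\label{thm:instance}
Let $P$ be faithful to a DAG $G$ in which $Y$ is a sink, with eigenvalues in $(1/M,M)$. Suppose that $H=G-Y$ has maximum degree at most $d$ and no directed path of more than $L$ edges, that $\Delta_H(P)=0$, and that $k<k^*(P)$.
\begin{enumerate}
\item[(i)] Every sequence of intervals that are honest over $\cP_k(p)$ satisfies
\[
\liminf_n\sqrt n\,\E_P|C_n|\ \ge\ c_L\,(1+\|\gamma\|_{4/3}),
\]
where $c_L>0$ depends only on $(\alpha,M,d,L)$.
\item[(ii)] The sparse version with $s=p$ and $\lambda=n^{-1/4}$ satisfies
\[
\limsup_n\sqrt n\,\E_P|C_n|\ \le\ C\,(1+\|\gamma\|_{4/3}).
\]
\end{enumerate}
\end{theorem}

Part (ii) needs no bound on the depth, and the procedure does not depend on $P$. Since $\|\gamma\|_{4/3}\le p^{1/4}\|\gamma\|$, the price is largest when the influence on $Y$ is spread evenly over the covariates. The proof of (i), in Appendix~\ref{app:instance}, faces an obstacle that is absent from Section~\ref{sec:toy}. If a covariate $j$ has parents, weak edges $X\to j$ and $j\to X$ create different unshielded colliders and can be told apart. We mix these two edges with edges from the parents of $j$ and of $X$, so that the scores cancel on average.

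\section{Discussion}\label{sec:discussion}

With the whole covariate graph unknown, honest inference remains possible without sparsity, and with many more variables than observations. Its leading cost does not come from failing to find the strong edges, since our lower bounds hold where there are none to find. It comes from the undetectable edges at the treatment, whose directions can be aligned with their signs.

\paragraph{Limitations.} The models are linear, Gaussian and causally sufficient, and coverage depends on the inputs $k$, $M$ and, in the sparse version, $s$. Short length is guaranteed only near separated covariate graphs of bounded degree. An edge of intermediate strength, even one far from $X$, can make the procedure abstain. The constants are large, and we report no simulations. We do not determine the rate for $n^2/\log^2n\lesssim p\lesssim n^2$. For $p^{1/2-\epsilon}<s<p$ the bounds for the sparse version match when $n\gtrsim s^{3/2}\log^2p$, but not in general.

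\paragraph{Open questions.} Can the certificate be made local, so that only the edges that orient the neighbourhood of $X$ need a margin? What replaces $\|\gamma\|_{4/3}$ in deep graphs, where the order constraints limit which covariates can change sides independently? Is the term $s\log p/n$ attainable in polynomial time when $s$ grows? Does a similar law hold with latent variables?

\section*{Use of AI tools}
The results were derived and the text was written by an AI assistant. No proof relies on computation.

\begin{thebibliography}{99}
\small

\bibitem[Baraud(2002)]{baraud2002}
Y.~Baraud. Non-asymptotic minimax rates of testing in signal detection. \emph{Bernoulli}, 8:577--606, 2002.

\bibitem[Cai and Guo(2017)]{cai2017}
T.~T. Cai and Z.~Guo. Confidence intervals for high-dimensional linear regression: minimax rates and adaptivity. \emph{Ann. Statist.}, 45:615--646, 2017.

\bibitem[Cai and Low(2004)]{cai2004}
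T.~T. Cai and M.~G. Low. An adaptation theory for nonparametric confidence intervals. \emph{Ann. Statist.}, 32:1805--1840, 2004.

\bibitem[Chakrabortty et~al.(2018)]{chakrabortty2018}
A.~Chakrabortty, P.~Nandy, and H.~Li. Inference for individual mediation effects and interventional effects in sparse high-dimensional causal graphical models. arXiv:1809.10652, 2018.

\bibitem[Chang et~al.(2026)]{chang2026}
T.-H. Chang, Z.~Guo, and D.~Malinsky. Post-selection inference for causal effects after causal discovery. \emph{Biometrika}, 113:asaf073, 2026.

\bibitem[Demko et~al.(1984)]{demko1984}
S.~Demko, W.~F. Moss, and P.~W. Smith. Decay rates for inverses of band matrices. \emph{Math. Comp.}, 43:491--499, 1984.

\bibitem[Hoeffding(1963)]{hoeffding1963}
W.~Hoeffding. Probability inequalities for sums of bounded random variables. \emph{J. Amer. Statist. Assoc.}, 58:13--30, 1963.

\bibitem[Ingster and Suslina(2003)]{ingster2003}
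Yu.~I. Ingster and I.~A. Suslina. \emph{Nonparametric Goodness-of-Fit Testing Under Gaussian Models}. Springer, 2003.

\bibitem[Jankov\'a and van~de Geer(2018)]{jankova2018}
J.~Jankov\'a and S.~van~de Geer. Inference in high-dimensional graphical models. arXiv:1801.08512, 2018.

\bibitem[Kalisch and B\"uhlmann(2007)]{kalisch2007}
M.~Kalisch and P.~B\"uhlmann. Estimating high-dimensional directed acyclic graphs with the PC-algorithm. \emph{J. Mach. Learn. Res.}, 8:613--636, 2007.

\bibitem[Kang et~al.(2026)]{kang2026}
J.~Kang, A.~Mazumder, G.~C. Lembo, and A.~Taeb. Interpretable confidence regions for causal discovery. arXiv:2611.17771, 2026.

\bibitem[Li(1989)]{li1989}
K.-C. Li. Honest confidence regions for nonparametric regression. \emph{Ann. Statist.}, 17:1001--1008, 1989.

\bibitem[Maathuis et~al.(2009)]{maathuis2009}
M.~H. Maathuis, M.~Kalisch, and P.~B\"uhlmann. Estimating high-dimensional intervention effects from observational data. \emph{Ann. Statist.}, 37:3133--3164, 2009.

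\bibitem[Meek(1995)]{meek1995}
C.~Meek. Causal inference and causal explanation with background knowledge. In \emph{Proc. 11th Conference on Uncertainty in Artificial Intelligence}, 403--410, 1995.

\bibitem[Robins et~al.(2003)]{robins2003}
J.~M. Robins, R.~Scheines, P.~Spirtes, and L.~Wasserman. Uniform consistency in causal inference. \emph{Biometrika}, 90:491--515, 2003.

\bibitem[Robins and van~der Vaart(2006)]{robins2006}
J.~Robins and A.~van~der Vaart. Adaptive nonparametric confidence sets. \emph{Ann. Statist.}, 34:229--253, 2006.

\bibitem[Spirtes and Zhang(2014)]{spirtes2014}
P.~Spirtes and J.~Zhang. A uniformly consistent estimator of causal effects under the $k$-triangle-faithfulness assumption. \emph{Statist. Sci.}, 29:662--678, 2014.

\bibitem[Strieder and Drton(2023)]{strieder2023}
D.~Strieder and M.~Drton. Confidence in causal inference under structure uncertainty in linear causal models with equal variances. \emph{J. Causal Inference}, 11:20230030, 2023.

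\bibitem[Uhler et~al.(2013)]{uhler2013}
C.~Uhler, G.~Raskutti, P.~B\"uhlmann, and B.~Yu. Geometry of the faithfulness assumption in causal inference. \emph{Ann. Statist.}, 41:436--463, 2013.

\bibitem[Valiant and Valiant(2017)]{valiant2017}
G.~Valiant and P.~Valiant. An automatic inequality prover and instance optimal identity testing. \emph{SIAM J. Comput.}, 46:429--455, 2017.

\bibitem[Verma and Pearl(1990)]{verma1990}
T.~Verma and J.~Pearl. Equivalence and synthesis of causal models. In \emph{Proc. 6th Conference on Uncertainty in Artificial Intelligence}, 1990.

\bibitem[Vershynin(2018)]{vershynin2018}
R.~Vershynin. \emph{High-Dimensional Probability}. Cambridge University Press, 2018.

\bibitem[Zhang and Spirtes(2003)]{zhang2003}
J.~Zhang and P.~Spirtes. Strong faithfulness and uniform consistency in causal inference. In \emph{Proc. 19th Conference on Uncertainty in Artificial Intelligence}, 632--639, 2003.

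\bibitem[Zhang and Spirtes(2008)]{zhang2008}
J.~Zhang and P.~Spirtes. Detection of unfaithfulness and robust causal inference. \emph{Minds and Machines}, 18:239--271, 2008.

\bibitem[Zhao(2026)]{zhao2026}
R.~Zhao. How long must an honest confidence interval be after causal discovery? Benign and malignant weak edges. arXiv:2611.30256, 2026.

\end{thebibliography}

\appendix

\section{Proofs for independent covariates}\label{app:lower}

In this appendix $u$ is below a small absolute constant, and the constants in $O(\cdot)$ are absolute. Covariates that are not mentioned are isolated standard normals, which affect no partial covariance. All laws are $5$-regular, so partial covariances and partial correlations differ by absolute factors.

\subsection{Proof of Theorem~\ref{thm:lower}(i)}

Let $Z=(Z_1,\dots,Z_q)$ and let $h$ be uniform on $\{\pm u/\sqrt q\}^q$. Let $P_h$ have the covariance \eqref{eq:Ph} for $(X,Z)$ and the same equation for $Y$ as $P_1$. The eigenvalues of $P_1$ lie in $[2-\sqrt3,2+\sqrt3]$ and move by $O(u)$, so $P_h$ is $5$-regular. Take any order of $(X,Z)$, the complete DAG in that order, and edges from all these variables to $Y$. Then $P_h$ lies in the model, and each covariate has at most $q\le s$ parents.

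\paragraph{Triangle faithfulness.} For $A\subseteq\{1,\dots,q\}$ put $x=\|h_A\|^2\le u^2$. On the coordinates outside $A$, the Sherman--Morrison formula gives
\begin{equation}\label{eq:cond}
\begin{aligned}
\Cov(Z\mid Z_A)&=I-\frac{hh^\top}{1-x}, &\qquad \Cov(Z,X\mid Z_A)&=\frac{h}{1-x},\\
\Cov(Z\mid Z_A,X)&=I-\frac{2hh^\top}{1-2x}, &\qquad \Var(X\mid Z_A)&=\frac{1-2x}{1-x}.
\end{aligned}
\end{equation}
Assign the scales $u^2/q$, $u/\sqrt q$, $1/\sqrt q$ and $1$ to the pairs $(Z_i,Z_j)$, $(X,Z_j)$, $(Z_j,Y)$ and $(X,Y)$. For a set $S$ of covariates, \eqref{eq:cond} and the equation of $Y$ give
\[
\sigma_{Z_jY\cdot S}=q^{-1/2}\bigl(1+O(u)\bigr),\qquad \sigma_{XY\cdot S}=1+O(u),\qquad 1\le\sigma_{YY\cdot S}\le4 .
\]
So each partial covariance given covariates is within absolute factors of the scale of its pair. In particular each edge coefficient is at most an absolute multiple of its scale. Adding $Y$ to the conditioning set subtracts $\sigma_{aY\cdot S}\sigma_{bY\cdot S}/\sigma_{YY\cdot S}$. For small $u$ the result has absolute value at least $1/(8q)$ for $(Z_i,Z_j)$ and at least $1/(8\sqrt q)$ for $(X,Z_j)$, which again exceeds the scale. Hence \eqref{eq:ktf} holds for every $W$, with an absolute constant $k_0$.

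\paragraph{The effect.} If $Z_A$ are the predecessors of $X$, then \eqref{eq:cond} gives
\begin{equation}\label{eq:effect}
\theta=1+\frac{1}{\sqrt q\,(1-2x)}\sum_{j\notin A}h_j .
\end{equation}
Let $A$ be the coordinates at which $h$ has its less frequent sign. Then $|\theta-1|\ge u/2$, while the effect under $P_1$ is $1$.

\paragraph{The divergence.} The equation of $Y$ is unchanged, so only $(X,Z)$ matters. We have
\[
E_h=[e_X,h]\begin{pmatrix}0&1\\1&-1\end{pmatrix}[e_X,h]^\top .
\]
With $y=h^\top h'$ and $Q=\begin{pmatrix}0&y\\1&-y\end{pmatrix}$, it follows that $\det(I-E_hE_{h'})=\det(I-Q)\det(I+Q)=1-2y$. Since $|y|\le1/4$, we have $(1-2y)^{-n/2}\le e^{2n|y|}$. Take $u^2=c\min\{1,\sqrt q/n\}$. Then $2n|y|\le|F|$, where $F$ is $2c/\sqrt q$ times a sum of $q$ independent random signs. Therefore
\[
\chi^2\le\E e^{|F|}-1\le(\E F^2)^{1/2}\bigl(\E e^{2|F|}\bigr)^{1/2}\le2\sqrt2\,c\,e^{4c^2}.
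\]
For small $c$, Lemma~\ref{lem:mix} with $\beta=0$ gives the claim.\qed

\subsection{Proof of Theorem~\ref{thm:lower}(ii)}

Let $J$ be a uniform $q$-subset of $\{1,\dots,p-1\}$ and $h=uq^{-1/2}\mathbf 1_J$. Let $(Z,X,Y-X)$ have covariance $I+E_h$, where $E_h=hb^\top+bh^\top$ and $b=(0,1,2)$ in these three blocks. This law is Markov to the DAG with edges $X\to Y$ and $Z_j\to X$, $Z_j\to Y$ for $j\in J$. For $S\subseteq J$, $x=\|h_S\|^2$ and $j\in J\setminus S$,
\[
\sigma_{Z_jX\cdot S}=h_j,\quad \sigma_{Z_jY\cdot S}=3h_j,\quad \sigma_{XY\cdot S}=1-3x,\quad \sigma_{XX\cdot S}=1-x,\quad \sigma_{YY\cdot S}=2-9x .
\]
The effect is $\theta=(1-3u^2)/(1-u^2)\le1-2u^2$.

The triangles are $\{Z_j,X,Y\}$. The edge $Z_j\to X$ has coefficient $h_j$; its legal sets contain $Y$ and give partial covariance $-h_j/(2-9x)$. The edge $Z_j\to Y$ has coefficient $(3-\theta)h_j$; its legal sets omit $X$ and give $3h_j$. The edge $X\to Y$ has partial covariances $1-3x$. So \eqref{eq:ktf} holds with an absolute $k_0$.

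With $y=h^\top h'=u^2|J\cap J'|/q$ we have $\det(I-E_hE_{h'})=(1-5y)^2$, so $1+\chi^2\le\E e^{10ny}$. The moment generating function of a hypergeometric variable is at most that of the corresponding binomial \citep[Theorem~4]{hoeffding1963}. Hence
\[
1+\chi^2\le\exp\Bigl\{\frac{q^2}{p-1}\bigl(e^{10nu^2/q}-1\bigr)\Bigr\}.
\]
For $u^2=c\min\{1,q\log(1+p/q^2)/n\}$ with $c\le1/10$, this is at most $e^{20c}$. Lemma~\ref{lem:mix} finishes the proof.\qed

\subsection{Proof of Proposition~\ref{prop:k}}

Let $(Z_1,Z_2)$ have unit variances and covariance $\varrho\ge0$. Let $X=(Z_1+Z_2)/2+\eps$ and $Y=Z_1/2+\eps'$, with independent standard normal noises. At $\varrho=0$ this is a base point with margin $1/6$. Its graph, $Z_1\to X\leftarrow Z_2$ with $Z_1\to Y$, has no triangle, and its effect is identified and equal to $0$.

For $\varrho>0$ use the complete DAG in the order $(X,Z_1,Z_2)$, together with $Z_1\to Y$. The effect is $\Cov(Z_1,X)/(2\Var X)\ge1/6$. For small $\varrho$, all partial covariances between vertices of the only triangle are bounded away from zero, except those of $Z_1,Z_2$ given $W\not\ni X$. These equal $\varrho$ or $4\varrho/5$. So \eqref{eq:ktf} holds when $\varrho$ is a large absolute multiple of $k$. Finally $1+\chi^2=(1-\varrho^2)^{-n}$, and Lemma~\ref{lem:mix} applies when $nk^2$ is small.\qed

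\section{Proofs for general graphs}\label{app:general}

We use the following fact throughout. If $H$ has maximum degree at most $d$, then at most $1+d^2$ vertices lie within distance $2$ of any vertex. Moreover the inverse of a matrix in $\cM_H$ vanishes at pairs at distance more than $2$, since such pairs are not adjacent and have no common child.

\subsection{Three lemmas}

\begin{lemma}[Partial covariances]\label{lem:perturb}
Let $\Sigma$ and $\Gamma$ be $K$-regular, $K=2M$, and put $E=\Sigma-\Gamma$.
\begin{enumerate}
\item[(a)] $|\sigma_{ab\cdot S}(\Sigma)-\sigma_{ab\cdot S}(\Gamma)|\le K^2\|E_{TT}\|$, where $T=S\cup\{a,b\}$.
\item[(b)] Let $\Gamma\in\cM_H$, with $H$ of maximum degree at most $d$. There is $\delta_*>0$, depending only on $(M,d,\tau)$, such that $\|E\|_{\row}\le\delta_*$ implies \eqref{eq:close} for sets $S$ of every size.
\item[(c)] For such $\Gamma$, the separation check with $s=p$ can be carried out by examining, for each edge and unshielded triple, a number of sets that depends only on $(M,d,\lambda)$.
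\end{enumerate}
\end{lemma}
\begin{proof}
Let $x$ be the coefficient vector of the $\Sigma$-residual of $a$ on $S$, and $y$ that of the $\Gamma$-residual of $b$ on $S$. Since $(\Sigma x)_S=(\Gamma y)_S=0$, we have $\sigma_{ab\cdot S}(\Sigma)=x^\top\Sigma y$ and $\sigma_{ab\cdot S}(\Gamma)=x^\top\Gamma y$. The difference is $x^\top Ey$, and $\|x\|,\|y\|\le K$. This proves (a).

Let $\Omega=\Gamma^{-1}$, let $F$ be the complement of $S$, and let $z=(\Omega_{FF})^{-1}e_b$, extended by zeros. Then $y=\Omega z$ and $\sigma_{ab\cdot S}(\Gamma)=z_a$. Put
\[
z^{(m)}=K^{-1}\sum_{i<m}(I-\Omega_{FF}/K)^ie_b,\qquad\text{so that}\qquad \|z^{(m)}\|\le K,\quad \|z-z^{(m)}\|\le K(1-K^{-2})^m .
\]
The vector $\Omega z^{(m)}$ has norm at most $K^2$. It is supported within distance $2m$ of $b$, hence on at most $(1+d^2)^m$ vertices, so its $\ell_1$ norm is at most $K^2(1+d^2)^{m/2}$. Using $\|E\|\le K$,
\[
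|x^\top Ey|\le K^3(1+d^2)^{m/2}\|E\|_{\row}+K^4(1-K^{-2})^m .
\]
Choose first $m$ and then $\delta_*$ to make each term at most $\tau/2$. This proves (b).

For (c), choose $m\ge1$ with $K(1-K^{-2})^m\le\lambda/8$. Both $z^{(m)}_a$ and the legality of $S$ depend only on the part of $S$ within distance $2m$ of $b$. Enumerate these parts, and accept if all the relevant values $|z_a^{(m)}|$ are at least $5\lambda/8$.
\end{proof}

\begin{lemma}[The paired statistic]\label{lem:U}
Let $\Sigma$ be $M$-regular, let $r,x,w$ be fixed, and let each subsample have size $n'$. Put $\mu^2=\sum_jw_j(\Sigma r-x)_j^2$ and $\nu=2M^2\|r\|^2\|w\|/n'$. Then $\E\sqrt{U_+}\le\mu+\sqrt\nu$, and for $0<\beta<1$, with probability at least $1-\beta$,
\[
|U-\mu^2|\le\mu^2/2+2\nu/\beta .
\]
\end{lemma}
\begin{proof}
The errors $z'=(\hat\Sigma'-\Sigma)r$ and $z''=(\hat\Sigma''-\Sigma)r$ are independent and centred, with covariance
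\[
\frac{(r^\top\Sigma r)\Sigma+\Sigma rr^\top\Sigma}{n'}\ \preceq\ \frac{2M^2\|r\|^2}{n'}\,I .
\]
With $W=\mathrm{diag}(w)$, we have $U-\mu^2=(\Sigma r-x)^\top W(z'+z'')+z'^\top Wz''$. The two terms are centred and uncorrelated. Since $\|w\|_\infty\le\|w\|$, this gives $\Var U\le2\nu\mu^2+\nu^2$. Hence $\E U^2\le(\mu^2+\nu)^2$, which yields the first claim by Jensen's inequality. By Chebyshev's inequality, $|U-\mu^2|\le\beta^{-1/2}(\sqrt{2\nu}\,\mu+\nu)$ with probability at least $1-\beta$, and this is at most $\mu^2/2+2\nu/\beta$.
\end{proof}

\begin{lemma}[Bias]\label{lem:bias}
Let $(G,P)\in\cP_k(s)$. Let $D$ be a subgraph of $G$ on the covariates, of maximum degree at most $d$, and let $\Gamma\in\cM_D$ be $2M$-regular. Put $B=\pa_D(X)$, $r=r_B(\Gamma)$, $h=\Sigma r$ and $g_i=\sum_{j:\,\mathrm{dist}(i,j)\le2}|\gamma_j|$, with distances in the skeleton of $D$.
\begin{enumerate}
\item[(a)] $|\theta(r)-\theta_G(P)|\le C\|h_{N_B}\|$.
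\item[(b)] If $\|\Sigma-\Gamma\|_{(t)}\le\delta$, there is $J\subseteq N_B$ with $|J|\le t$ and $\|h_J\|\le2M\delta$ such that
\[
|\theta(r)-\theta_G(P)|\le C\Bigl(\sum_{i\in J}g_i|h_i|+\delta^2\Bigr).
\]
\end{enumerate}
\end{lemma}
\begin{proof}
Let $A=\pa_G(X)$, and let $N$ be the covariates other than $X$ that are not descendants of $X$ in $G$. Since $D\subseteq G$, we have $B\subseteq A\subseteq N\subseteq N_B$. Write $r^\top V=\eps_X+\eta^\top V$, where $\eps_X$ is the noise in $G$. Then $\eta$ is supported on $A$ and $\|\eta\|\le3M$. As $\eps_X$ is independent of $V_N$,
\[
h_N=\Sigma_{NN}\eta_N,\qquad \|\eta\|\le M\|h_A\|,\qquad
\theta(r)-\theta_G=\frac{\eta^\top\gamma-\theta_G\,\eta^\top\Sigma\eta}{\omega_X+\eta^\top\Sigma\eta}.
\]
Therefore
\begin{equation}\label{eq:bias}
|\theta(r)-\theta_G|\le M|\eta^\top\gamma|+M^3\|\eta\|^2 ,
\end{equation}
and (a) follows.

For (b), put $E=\Sigma-\Gamma$ and let $J$ be the vertices of $N$ within distance $2$ of $A$. Then $A\subseteq J$ and $|J|\le(1+d^2)s=t-2$. Because $\Gamma\in\cM_D$, the vector $\Gamma r$ vanishes on $N_B$, so $h_J=(Er)_J$. The support of $r$ lies in $J\cup\{X\}$, so $\|h_J\|\le2M\delta$ and $\|\eta\|\le2M^2\delta$.

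The set $N$ is closed under taking parents in $G$, hence in $D$. So $\Gamma_{NN}$ lies in the model of the subgraph of $D$ induced by $N$, and $(\Gamma_{NN})^{-1}$ vanishes at pairs at distance more than $2$. Its norm is at most $2M$. Let $v=(\Gamma_{NN})^{-1}(\gamma\mathbf 1_A)_N$. Then $v$ is supported on $J$, $\|v\|\le2M^2$ and $|v_i|\le2Mg_i$. Since $\Gamma_{NN}\eta_N=h_N-E_{NN}\eta_N$,
\[
|\eta^\top\gamma|=\bigl|v^\top h_N-v^\top E_{NN}\eta_N\bigr|\le2M\sum_{i\in J}g_i|h_i|+4M^4\delta^2 .
\]
Insert this in \eqref{eq:bias}.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:honest}}\label{app:honest}

Let $P$ be $M$-regular. We may assume that $n$ exceeds the threshold for abstaining.

\paragraph{Two good events.} For an $M$-regular Gaussian vector of dimension $t'$ and $n'\ge t'+x$ observations, the sample covariance is within $C'M\sqrt{(t'+x)/n'}$ of the truth in operator norm with probability at least $1-2e^{-x}$, where $C'$ is absolute \citep[Section~4.7]{vershynin2018}. Let $\cE$ be the event that all entries of $\hat\Sigma_0-\Sigma$ and $\hat\gamma_0-\gamma$ are at most $C_1\sqrt{\ell/n}$ in absolute value and, in the sparse version, that also $\|\hat\Sigma_0-\Sigma\|_{(t)}\le C_1\sqrt{t\ell/n}$. For large $C_1$, a union bound over submatrices gives $P(\cE^c)\le\alpha/(4n)$. On $\cE$, in the sparse version, $\|\Sigma-\Gamma\|_{(t)}\le\hat\delta$. Also $\tilde g\le g\le\tilde g+2\epsilon_n$ coordinatewise, with $g$ as in Lemma~\ref{lem:bias} for the skeleton of $\hat H$.

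In the dense version, condition on part $0$ and apply Lemma~\ref{lem:U} with $\beta=1/4$ to each pair of blocks. Here $\mu=\|(\Sigma-\Gamma)e_j\|$ and $\nu\le C\sqrt p\,\ell/n$. By Hoeffding's inequality, the median violates the bound of that lemma with probability at most $e^{-m/8}\le\alpha/(4np)$. So, for large $C_1$, on an event $\cE'$ of probability at least $1-\alpha/(4n)$,
\begin{equation}\label{eq:rowcert}
\|\Sigma-\Gamma\|_{\row}^2\ \le\ \hat\delta^2\ \le\ 3\|\Sigma-\Gamma\|_{\row}^2+C\sqrt p\,\ell/n .
\end{equation}
In the sparse version let $\cE'$ be the sure event.

\paragraph{Coverage.} Let $(G,P)$ be in the class, and let $B$ be the set of parents of $X$ in $G$ that are adjacent to $X$ in $\hat H$. This set depends only on part $0$, as do $\Gamma$, $w$ and $\kappa$. Suppose that $B\in\cB(\hat H)$ and condition on part $0$. Since $(\hat r_B^\top V,Y)$ is bivariate normal, the slope satisfies
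\begin{equation}\label{eq:slope}
\E\bigl[(\hat\theta_B-\theta(\hat r_B))^2\mid\text{part }0\bigr]\le\frac{M^2}{\lfloor n/3\rfloor-2}.
\end{equation}
Put $h=\Sigma\hat r_B$ and $\mu^2=\sum_{i\in N_B}w_ih_i^2$. By \eqref{eq:slope} and Lemma~\ref{lem:U}, with conditional probability at least $1-\alpha/2$,
\begin{equation}\label{eq:two}
|\hat\theta_B-\theta(\hat r_B)|\le Cn^{-1/2}\qquad\text{and}\qquad \mu^2\le2(U_B)_++C\|w\|/n .
\end{equation}

Now work on $\cE\cap\cE'$ and suppose that the procedure does not abstain. Then $\hat\delta\le\delta_*$, so \eqref{eq:close} holds, by Lemma~\ref{lem:perturb}(b) in the dense version and by Lemma~\ref{lem:perturb}(a) in the sparse one. Lemma~\ref{lem:rigid} gives a subgraph $D\simeq\hat H$ of $G$. Hence $B=\pa_D(X)\in\cB(\hat H)$, $\Gamma\in\cM_D$, and Lemma~\ref{lem:bias} applies.

In the dense version, part (a) of that lemma gives $|\theta(\hat r_B)-\theta_G|\le C\mu$. In the sparse version, use part (b) with $\delta=\hat\delta$. By the Cauchy--Schwarz inequality and $\epsilon_n\sqrt t\le(1+d^2)\hat\delta$,
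\[
\sum_{i\in J}g_i|h_i|\le\sum_{i\in J}\tilde g_i|h_i|+2\epsilon_n\sqrt t\,\|h_J\|\le\kappa\mu+C\hat\delta^2 .
\]
In both versions, \eqref{eq:two} therefore implies $|\hat\theta_B-\theta_G|\le R_B$ once $C_2$ is large. The total failure probability is at most $\alpha/(2n)+\alpha/2\le\alpha$. The argument did not use how $\hat H$ was obtained from part $0$.\qed

\subsection{Proof of Theorem~\ref{thm:length}}

The length never exceeds $2M$, so the complement of $\cE\cap\cE'$ contributes at most $M/n$. Let $\delta$ be $\|\Sigma-\Sigma^\circ\|_{\row}$ in (i) and $\|\Sigma-\Sigma^\circ\|_{(t)}$ in (ii). On $\cE$, all entries of $\hat\Sigma_0-\Sigma^\circ$ are at most $\xi=\delta+C_1\sqrt{\ell/n}$ in absolute value. The hypotheses allow us to assume $\xi\le c\lambda$ with $c$ as small as we wish.

\paragraph{The procedure does not abstain.} On $\cE$, the principal submatrices of $\hat\Sigma_0$ of size at most $d+2$ are $2M$-regular. By Lemma~\ref{lem:perturb}(a), the partial covariances used in step (1) differ from those of $\Sigma^\circ$ by less than $\lambda/2$. So no edge of $H$ is deleted, and each non-edge is deleted, since a parent set separates its endpoints. A recorded set is not legal for any unshielded triple with these endpoints, so the colliders are marked correctly. Thus $\hat H\simeq H$.

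The maximum likelihood fit in $\cM_D$ consists of the node-wise regressions. It is the same matrix $\Gamma$ for all $D\simeq H$, because these DAGs have the same model. In particular $\hat r_B=r_B(\hat\Sigma_0)$ for every $B\in\cB(H)$. Each fitted coefficient and residual variance is within $C\xi$ of its value under $\Sigma^\circ$. So $\Gamma^{-1}-(\Sigma^\circ)^{-1}$ has at most $1+d^2$ non-zero entries in each row, each at most $C\xi$, and hence $\|\Gamma-\Sigma^\circ\|\le C\xi$. It follows that $\Gamma$ is $2M$-regular and, by Lemma~\ref{lem:perturb}(a), $(3\lambda/4,s)$-separated.

On $\cE\cap\cE'$ we now have
\[
\hat\delta^2\le C\bigl(\delta^2+\sqrt p\,\ell/n\bigr)\quad\text{in (i)},\qquad\qquad \hat\delta^2\le C\bigl(\delta^2+s\ell/n\bigr)\quad\text{in (ii)},
\]
by \eqref{eq:rowcert} and by the triangle inequality respectively. Under the hypotheses, $\hat\delta\le\delta_*$.

\paragraph{The length.} On $\cE\cap\cE'$,
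\[
|C_n|\le\Delta_H(P)+2\sum_{B\in\cB(H)}\bigl(|\hat\theta_B-\theta_B(P)|+R_B\bigr),
\]
and the sum has at most $2^d$ terms. Let $F_B$ be the Frobenius norm of the submatrix of $\hat\Sigma_0-\Sigma$ on $B\cup\{X\}$, so that $\E F_B\le Cn^{-1/2}$. The map $r_B$ is Lipschitz on $2M$-regular matrices, and $\theta(\cdot)$ is Lipschitz on $\{r:r_X=1,\ \|r\|\le2M\}$. So on $\cE$ both $\|\hat r_B-r_B(\Sigma)\|$ and $|\theta(\hat r_B)-\theta_B(P)|$ are at most $CF_B$. With \eqref{eq:slope}, this gives $\E[|\hat\theta_B-\theta_B(P)|\mathbf 1_{\cE}]\le Cn^{-1/2}$.

By Lemma~\ref{lem:U}, on $\cE$,
\[
\E\Bigl[\kappa\sqrt{(U_B)_++\|w\|/n}\ \Big|\ \text{part }0\Bigr]\le\kappa\|w\|_\infty^{1/2}\bigl(\zeta_H(P)+CF_B\bigr)+C\kappa\|w\|^{1/2}n^{-1/2}.
\]
In the dense version $\kappa=\|w\|_\infty=1$ and $\|w\|=\sqrt p$, which proves (i).

In the sparse version $\|w\|_\infty\le\|w\|$, so it remains to bound $\kappa\|w\|^{1/2}$. On $\cE$ we have $\|\tilde g\|_a\le\|g\|_a\le(1+d^2)\|\gamma\|_a$ for every $a\ge1$. For the first choice of weights, $\|w\|^2\le2s$. Also $\tilde g_i^2\,\mathrm{rk}(i)\le\|\tilde g\|^2$, so
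\[
\frac{\tilde g_i^2}{w_i}\le\tilde g_i^2+\frac{\|\tilde g\|^2}{s}\qquad\text{and}\qquad \kappa^2\le\Bigl(1+\frac ts\Bigr)\|\tilde g\|^2\le C .
\]
For the second choice, $\kappa^2\le\sum_i\tilde g_i^{4/3}=\|w\|^2$, so $\kappa\|w\|^{1/2}\le\|\tilde g\|_{4/3}$. Hence
\[
\kappa\|w\|^{1/2}\le C\min\{s^{1/4},\|\gamma\|_{4/3}\}.
\]
Finally $s\ell/n\le C(s\log p/n+n^{-1/2})$. Indeed $\ell\le5\log p$ if $n\le p^4$, and otherwise $s\le n^{1/4}$ and $\ell\le2\log n$. This proves (ii).\qed

\subsection{Proof of Theorem~\ref{thm:instance}}\label{app:instance}

By faithfulness, $\Sigma$ is $(n^{-1/4},p)$-separated for $H$ when $n$ is large. So (ii) follows from Theorem~\ref{thm:length}(ii) with $\Sigma^\circ=\Sigma$. We prove (i). The constants may now depend on $L$ as well, and distances are taken in the skeleton of $H$.

\paragraph{Membership in the class.} Suppose that we add edges to $G$ with coefficients $O(n^{-1/2})$, that the result is acyclic with $Y$ a sink, and that no triangle contains two new edges. Then the new pair lies in $\cP_k(p)$ for large $n$. Regularity persists, and the old edges satisfy \eqref{eq:ktf} because $k<k^*(P)$. If a new edge $a\to b$ lies in a triangle with third vertex $z$, a legal set leaves the path $a-z-b$ of $G$ open. So $\rho_P(a,b\mid W)\ne0$ by faithfulness, while the coefficient tends to zero. (This observation is used for one edge by \citealp{zhao2026}.)

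Changing the coefficient of $X\to Y$ by $c/\sqrt n$, after adding this edge if it is absent, changes the effect by the same amount. Lemma~\ref{lem:mix} then gives $\liminf_n\sqrt n\,\E_P|C_n|\ge c$. It thus suffices to prove the lower bound $c\|\gamma\|_{4/3}-C$.

\paragraph{A well-spread set of covariates.} Let $\vartheta_j$ be the total effect of $j$ on $Y$, so that $|\vartheta_j|\le M$. With $\Lambda$ the coefficient matrix of $H$, we have $\gamma=(I-\Lambda)^{-1}(\omega_j\vartheta_j)_j$. The matrix $(I-\Lambda)^{-1}=\sum_{i\le L}\Lambda^i$ has absolute row and column sums at most $C$, so $\|\gamma\|_{4/3}\le C\|\vartheta\|_{4/3}$. At most $C$ vertices lie within distance $2L+3$ of any vertex. A greedy colouring therefore gives a set $\mathcal I\not\ni X$ such that the members of $\mathcal I\cup\{X\}$ are at mutual distances greater than $2L+3$, and
\[
\|\vartheta_{\mathcal I}\|_{4/3}\ge c\|\gamma\|_{4/3}-C .
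\]
We may assume $\vartheta_{\mathcal I}\ne0$. Put $F_j=\{j\}\cup\pa_H(j)$. For distinct $j,j'\in\mathcal I\cup\{X\}$, three things hold. Their sets of ancestors, including the vertices themselves, are disjoint. No edge joins $F_j$ to $F_{j'}$. No descendant of $j$ lies in $F_{j'}$.

\paragraph{The prior.} Adding an edge $a\to b$ with coefficient $x$ has score $xV_a\eps_b/\omega_b$ at $P$. For $j\in\mathcal I$ consider the following options, of which there are at most $2d+2$.
\begin{center}
\begin{tabular}{lll}
\toprule
New edge & Coefficient & Score\\
\midrule
$X\to j$ & $\omega_j$ & $X\eps_j$\\
$b\to j$, for $b\in\pa_H(X)$ & $-\Lambda_{Xb}\,\omega_j$ & $-\Lambda_{Xb}V_b\eps_j$\\
$j\to X$ & $-\omega_X$ & $-V_j\eps_X$\\
$a\to X$, for $a\in\pa_H(j)$ & $\Lambda_{ja}\,\omega_X$ & $\Lambda_{ja}V_a\eps_X$\\
\bottomrule
\end{tabular}
\end{center}
The scores sum to $\eps_X\eps_j-\eps_j\eps_X=0$. Let $\beta=(1-2\alpha)/4$. Independently for each $j\in\mathcal I$, choose exactly one option: the first with probability $1-\beta/2$, and the others with equal probabilities. If the chosen option has probability $\pi$, add its edge with the listed coefficient multiplied by $\eta_j/(\pi\sqrt n)$, where
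\[
\eta_j=c_1\,\mathrm{sign}(\vartheta_j)\Bigl(\frac{|\vartheta_j|}{\|\vartheta_{\mathcal I}\|_{4/3}}\Bigr)^{1/3},\qquad\text{so that}\qquad \sum_j\eta_j^4=c_1^4,\quad \sum_j\eta_j\vartheta_j=c_1\|\vartheta_{\mathcal I}\|_{4/3}.
\]

Each new edge joins $F_X$ to some $F_j$, and there is one for each $j$. Two new edges in a triangle would have to meet in $F_X$, and their other endpoints are not adjacent. So no triangle contains two new edges. After a new edge into $j$, a directed path can use only old edges. After a new edge into $X$, the only new edges it can reach are those of the form $X\to j$. So the graph is acyclic, and all the pairs lie in $\cP_k(p)$ for large $n$.

\paragraph{The effect.} The new directed paths from $X$ to $Y$ start with an edge $X\to j$ and continue along old edges. The effect therefore increases by
\[
\frac{1}{(1-\beta/2)\sqrt n}\sum_{j:\ \text{first option chosen}}\omega_j\eta_j\vartheta_j .
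\]
All $\eta_j\vartheta_j$ are non-negative. By Markov's inequality, with probability at least $1-\beta$ the omitted indices carry at most half of $\sum_j\eta_j\vartheta_j$. The increase is then at least $c_1\|\vartheta_{\mathcal I}\|_{4/3}/(2M\sqrt n)$.

\paragraph{The divergence.} Let $\psi_j$ be the score of the option chosen for $j$, multiplied by $\eta_j/\pi$, as a random element of $L^2(P)$. Its prior mean is zero and its norm is at most $C|\eta_j|$. It is a combination of products $\eps_i\eps_{i'}$ with $i$ an ancestor of $j$ and $i'$ an ancestor of $X$. So scores that belong to different $j$ are orthogonal.

In Lemma~\ref{lem:mix}, $E_\xi=n^{-1/2}\dot E_\xi+O(n^{-1})$, and $\frac12\operatorname{tr}(\dot E_\xi\dot E_{\xi'})$ is the inner product of the two total scores. The prior has finite support, so
\[
1+\chi^2\ \longrightarrow\ \E\exp\Bigl(\sum_j\langle\psi_j,\psi_j'\rangle\Bigr)\ \le\ \exp\Bigl(C\sum_j\eta_j^4\Bigr)=\exp(Cc_1^4).
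\]
The inequality is Hoeffding's lemma, since the variables $\langle\psi_j,\psi_j'\rangle$ are independent, centred and bounded by $C\eta_j^2$. Choose $c_1$ so small that $\chi/2\le\beta$ for large $n$. Lemma~\ref{lem:mix} gives
\[
\liminf_n\sqrt n\,\E_P|C_n|\ \ge\ c\|\vartheta_{\mathcal I}\|_{4/3}\ \ge\ c\|\gamma\|_{4/3}-C ,
\]
which completes the proof.\qed

\end{document}
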